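\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\D{\mathrm{d}}
\newcommand*\ub{\underline{u}}
\newcommand*\ind{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title[Stability of plane waves for the membrane equation]{A short proof of the stability of plane waves for the membrane equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L72, 35B35; 35C07, 53A10}

\begin{abstract}
Abbrescia and Wong proved that simple plane waves of the membrane equation in three spatial dimensions, of bounded width and any amplitude, are globally stable under compactly supported perturbations that are small in $H^5\times H^4$. Their proof propagates a hierarchy of growing energies on hyperboloids. We give a short proof in which a single energy, taken on flat time slices, stays bounded. It rests on the fact that the perturbation meets the plane wave in a set of volume $O(t)$ next to the light cone, where the perturbation obeys the same bounds as its gradient. Under the same hypotheses we obtain stronger decay estimates.
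\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The membrane equation}
Let $\eta=\mathrm{diag}(-1,1,1,1)$. A time-like graph over $\R^{1,3}$ has zero mean curvature in $\R^{1,4}$ exactly when its height $\Phi$ solves
\begin{equation}\label{eq:membrane}
\frac{\partial}{\partial x^\mu}\left(\frac{\eta^{\mu\nu}\partial_{x^\nu}\Phi}{\sqrt{1+\eta^{-1}(\D\Phi,\D\Phi)}}\right)=0 .
\end{equation}
The zero solution is globally stable, by work of Brendle \cite{Br} and Lindblad \cite{Li04}. There are also large global solutions, the \emph{simple plane waves}
\[
\Phi=\Upsilon(u),\qquad u=\tfrac1{\sqrt2}(x^0+x^1),
\]
whose profile $\Upsilon$ is arbitrary. They have infinite energy and do not decay.

Abbrescia and Wong \cite{AW} proved that simple plane waves of bounded width are stable. Independently, Liu and Zhou \cite{LZ} treated two spatial dimensions, for data small in $H^{14}\times H^{13}$, by solving a Goursat problem with vector fields adapted to the wave. Anderson and Zbarsky \cite{AZ1} then studied plane waves of semilinear systems with the null condition. Their later theorem \cite{AZ2} on null forms with variable coefficients does not cover the perturbation equation below, whose quadratic terms are not null forms.

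\subsection{The main result and discussion}
We reprove the theorem of \cite{AW} in both of its forms. The first, which contains \cite[Theorem 1.1]{AW}, is phrased in the original variables. The second, which contains \cite[Theorem 5.8]{AW}, gives weighted estimates in an adapted gauge and appears below as Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $\Upsilon\in C^\infty(\R)$ have compactly supported derivative, and let $\Omega\subset\R^3$ be bounded. There are $\epsilon_0,C>0$ with the following property. If $\psi_0,\psi_1\in C_0^\infty(\Omega)$ and
\[
\epsilon:=\|\psi_0\|_{H^5}+\|\psi_1\|_{H^4}\le\epsilon_0,
\]
then \eqref{eq:membrane} has a smooth solution $\Phi=\Upsilon(u)+\psi$ on all of $\R^{1,3}$ with $(\psi,\partial_{x^0}\psi)=(\psi_0,\psi_1)$ at $x^0=0$, and
\[
\sum_{|\alpha|\le3}|\partial_x^\alpha\psi|\le C\epsilon\,(1+|x^0|)^{-1/2}.
\]
In particular $\Phi-\Upsilon(u)\to0$ in $C^3(\R^3)$ as $x^0\to\pm\infty$.
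\end{thm}

In the gauge of \cite{AW} the perturbation $\phi$ solves
\[
\Box\phi+\Upsilon''(u)\bigl(2\phi\,\ell^2\phi+(\ell\phi)^2\bigr)=\text{cubic and quartic terms},
\]
where $\ell$ is the constant null vector field tangent to the level sets of $u$. The obstacle to the vector field method is that a boost or rotation falling on $\Upsilon''(u)$ costs a factor $t^{1/2}$. However, these terms live in the set $S_t$ where, at time $t$, the pulse meets the support of $\phi$. Three facts hold there.
\begin{enumerate}
\item Each $\ell$ is $t^{-1}$ times a bounded combination of commuting vector fields.
\item The volume of $S_t$ is $O(t)$.
\item The set $S_t$ lies within bounded distance of the region where $\phi=0$. Hence $\phi$ inherits the bounds of $\partial\phi$: it is $O(1)$ in $L^2(S_t)$ and $O(t^{-1})$ in $L^\infty(S_t)$.
\end{enumerate}
Data in $H^5\times H^4$ call for four commutations. If all four fall on $\Upsilon''(u)$, the resulting term has $L^2$ norm of order
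\[
\underbrace{t^{2}}_{\text{coefficient}}\cdot\underbrace{t^{-2}}_{(1)}\cdot\underbrace{t^{1/2}}_{(2)}\cdot\underbrace{t^{-2}}_{(3)}=t^{-3/2},
\]
which is integrable. We shall see that no other term is worse, so the standard energy stays bounded.

\begin{rmk}[Comparison with the original proof]
On $S_t$ the argument of \cite{AW} uses only $|\phi|\lesssim t^{-1/2}$, and it does not use the volume. Its higher energies are therefore allowed to grow polynomially. To close the estimates it needs a hyperboloidal foliation, a graded algebra of weighted operators, a second hierarchy of energies for a distinguished boost, and separate estimates for second time derivatives. None of these is needed here. We quote only local well-posedness and the Klainerman--Sobolev inequality.
\end{rmk}

\begin{rmk}[Sources of the ideas]
The gauge, the $t^{1/2}$ bound and fact (1) are from \cite{AW}; we rederive them. Fact (2) is due to Anderson and Zbarsky \cite{AZ1}, whose work is the closest to ours in method. They combined it with the $t^{1/2}$ bound and Klainerman's vector fields to obtain $t^{-1+\delta}$ decay for semilinear systems. Fact (3) is an elementary case of the familiar Hardy inequality near the light cone (see \cite{Li90}); an inequality of this type also appears in \cite{LZ}. Our energy carries a weight depending on $u$. This is a planar version of Alinhac's ghost weight \cite{Al}, and such weights are used in \cite{LZ} as well. What we add is the observation that (1)--(3) together close the quasilinear problem without any growth.
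\end{rmk}

\subsection{Outline of the paper}
Section~\ref{sec:bg} puts the perturbation equation in polynomial form, and Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:comm} we commute the equation and state Theorem~\ref{thm:main}. Section~\ref{sec:energy} contains the energy inequality and Section~\ref{sec:inhom} bounds its source term. Both theorems are proved in Section~\ref{sec:close}.

\section{The background solution}\label{sec:bg}

\subsection{Flat coordinates on the plane wave}
Put $v=(x^0-x^1)/\sqrt2$ and $\hat y=(y^2,y^3)=(x^2,x^3)$, and let $z$ be the last coordinate of $\R^{1,4}$. The ambient metric is $-2\,\D u\,\D v+|\D\hat y|^2+\D z^2$. Define
\begin{equation}\label{eq:coords}
\ub=v-\frac12\int_0^u\Upsilon'(s)^2\,\D s,\qquad t=y^0=\frac{u+\ub}{\sqrt2},\qquad y^1=\frac{u-\ub}{\sqrt2}.
\end{equation}
The metric induced on $\{z=\Upsilon(u)\}$ is then
\[
m=-2\,\D u\,\D\ub+|\D\hat y|^2=-\D t^2+(\D y^1)^2+|\D\hat y|^2 .
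\]
From now on $\partial_\mu=\partial/\partial y^\mu$, and $\partial w$ is the space-time gradient of $w$. We write
\[
\Box=m^{\mu\nu}\partial_\mu\partial_\nu,\quad r=|(y^1,\hat y)|,\quad
\ell=\partial_{\ub}=\tfrac1{\sqrt2}(\partial_t-\partial_1),\quad f=\Upsilon''(u).
\]
Note that $\ell u=0$ and $m^{-1}(\D u,\D w)=-\ell w$.

\subsection{The gauge and the perturbation equation}
The unit normal of the plane wave is $\Upsilon'\partial_v+\partial_z$. As in \cite{AW}, we displace the point with coordinates $y$ by $\phi(y)$ times this normal. This leaves $u$ and $\hat y$ unchanged and produces the hypersurface
\begin{equation}\label{eq:graph}
v=\ub+\frac12\int_0^u\Upsilon'(s)^2\,\D s+\Upsilon'(u)\phi,\qquad z=\Upsilon(u)+\phi .
\end{equation}
Its induced metric is\footnote{Our normalization of $u$ differs from that of \cite{AW} by a boost of the $x$ coordinates. We orient the normal so that $g$, and hence the equation for $\phi$ in the $y$ coordinates, is exactly the one studied there.}
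$g=m-2f\phi\,\D u^2+\D\phi^2$. The metric $m-2f\phi\,\D u^2$ has determinant $-1$ and inverse
\[
h=m^{-1}+2f\phi\,\ell\otimes\ell .
\]
Thus $|\det g|=D:=1+h(\D\phi,\D\phi)$. With $V^\mu=h^{\mu\nu}\partial_\nu\phi$, the mean curvature vanishes exactly when $\phi$ solves the Euler--Lagrange equation of $\int\sqrt D\,\D y$,
\begin{equation}\label{eq:EL}
\partial_\mu\bigl(D^{-1/2}V^\mu\bigr)=D^{-1/2}f(\ell\phi)^2 .
\end{equation}
Since $g^{\mu\nu}\partial_\nu\phi=V^\mu/D$, this is the equation $\Box_g\phi=D^{-1}f(\ell\phi)^2$ of \cite{AW}.

We clear denominators. Using $V\phi=D-1$ and $Vu=-\ell\phi$, we find
\begin{align*}
\partial_\mu V^\mu&=h^{\mu\nu}\partial_\mu\partial_\nu\phi+2f(\ell\phi)^2,\\
\tfrac12V^\mu\partial_\mu D&=V^\mu V^\nu\partial_\mu\partial_\nu\phi+\bigl((D-1)f-f'\phi\,\ell\phi\bigr)(\ell\phi)^2 .
\end{align*}
So, as long as $D>0$, multiplication by $D^{3/2}$ turns \eqref{eq:EL} into
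\begin{equation}\label{eq:poly}
G^{\mu\nu}\partial_\mu\partial_\nu\phi+f(\ell\phi)^2+f'\phi(\ell\phi)^3=0,\qquad G:=Dh-V\otimes V .
\end{equation}
In $(D-1)h-V\otimes V$ the terms containing $(f\phi)^2$ cancel. Hence
\begin{equation}\label{eq:G}
G=m^{-1}+2f\phi\,\ell\otimes\ell+H,\qquad H=A(\partial\phi)+f\phi\,B(\partial\phi),
\end{equation}
where the entries of $A$ and $B$ are quadratic forms with constant coefficients. Nothing more about $A$ and $B$ will be used. Sorted by degree, the equation reads $\Box\phi+N_2+N_3+N_4=0$, with
\begin{equation}\label{eq:N}
\begin{aligned}
N_2&=2f\phi\,\ell^2\phi+f(\ell\phi)^2,\\
N_3&=A^{\mu\nu}(\partial\phi)\,\partial_\mu\partial_\nu\phi,\\
N_4&=f\phi\,B^{\mu\nu}(\partial\phi)\,\partial_\mu\partial_\nu\phi+f'\phi(\ell\phi)^3 .
\end{aligned}
\end{equation}

\section{Analytic tools}\label{sec:tools}

\subsection{Vector fields and the global Sobolev inequality}
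Let $Z$ denote any of the vector fields
\[
\partial_\mu,\qquad L^i=t\partial_i+y^i\partial_t,\qquad y^i\partial_j-y^j\partial_i,\qquad y^\mu\partial_\mu .
\]
Their real span is closed under brackets, each $[Z,\partial_\mu]$ is a constant combination of the $\partial_\nu$, and $[\Box,Z]$ is $0$ or $2\Box$. We write $Z^\alpha$ for a product of $|\alpha|$ of these fields, and
\[
|w|_k=\sum_{|\alpha|\le k}|Z^\alpha w| .
\]
Our solutions will be supported in the cone $K=\{r\le t-1\}$. There the coefficients of $Z$ are $O(t)$, so on $K$
\begin{equation}\label{eq:triv}
|\partial w|_k\approx\sum_{|\alpha|\le k}|\partial Z^\alpha w|,\qquad
|\partial^2w|_k\lesssim|\partial w|_{k+1},\qquad
|w|_{k+1}\lesssim|w|+t|\partial w|_k .
\end{equation}
Norms are taken at fixed $t$, over $\R^3$ unless another set is indicated.

\begin{thm}[Klainerman \cite{Kl}; see {\cite[Proposition 6.5.1]{Ho}}]\label{thm:KS}
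If $w$ is smooth and compactly supported in space, then for $t\ge0$
\[
(1+t+r)(1+|t-r|)^{1/2}\,|w|\lesssim\bigl\||w|_2\bigr\|_{L^2}.
\]
\end{thm}

\subsection{The interaction region}
Assume that $f$ has compact support, and fix $b\ge1$ with $\operatorname{supp}f\subset(-\infty,b)$. Let
\[
S=K\cap\{u\le b\},
\]
and let $S_t$ be its slice at time $t$. Implicit constants may depend on $f$ and $b$.

\begin{lem}\label{lem:S}\leavevmode
\begin{enumerate}
\item[(i)] On $K$ we have $u\ge1/\sqrt2$. On $S$ we have $t-r\lesssim1$ and $|\hat y|\lesssim t^{1/2}$. The volume of $S_t$ is $O(t)$.
\item[(ii)] If $w$ is smooth and supported in $K$, then $\|w\|_{L^2(S_t)}\lesssim\|\partial w\|_{L^2}$.
\item[(iii)] If $c\in C^\infty(\R)$, then $|c(u)|_k\lesssim_{c,k} t^{k/2}$ and $|t^{-2}c(u)|_k\lesssim_{c,k} t^{k/2-2}$ on $S$.
\item[(iv)] For $n=1,2$ there are polynomials $p_{n,\beta}$ such that
\[
\ell^n=t^{-n}\sum_{|\beta|\le n}p_{n,\beta}(u)Z^\beta .
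\]
\end{enumerate}
\end{lem}

\begin{proof}
On $K$ we have $1\le t-r\le t+y^1=\sqrt2\,u$ and
\[
|\hat y|^2\le(t+y^1)(t-y^1)\le2\sqrt2\,ut .
\]
So $S_t$ lies in the cylinder $\{0\le t+y^1\le\sqrt2\,b,\ |\hat y|^2\le2\sqrt2\,bt\}$, and (i) follows. A function supported in $K$ vanishes at $y^1=-t$. The one-dimensional Poincar\'e inequality on $-t\le y^1\le-t+\sqrt2\,b$, integrated in $\hat y$, gives (ii).

Each $Zu$ is a constant multiple of $1$, $u$, $y^2$ or $y^3$, so it is $O(t^{1/2})$ on $S$. Each $Z^\beta u$ is an affine function of $y$, so it is $O(t)$. Hence $|Z^\beta u|\lesssim t^{|\beta|/2}$ on $S$ for every $\beta$, and the chain rule gives the first bound in (iii). In the same way $|Z^\beta t|\lesssim t$ gives $|t^{-2}|_k\lesssim t^{-2}$, and the second bound follows.

Finally, $X:=t\ell$ equals $u\partial_t-L^1/\sqrt2$. Since $\ell t=1/\sqrt2$, we have $t^2\ell^2=X^2-X/\sqrt2$. Together with $Xu=0$ this proves (iv).
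\end{proof}

\subsection{Local theory}
We use the classical local theory in the following form; see \cite{HKM}, \cite[\S6.4]{Ho} and \cite{Ri}.

\begin{thm}\label{thm:local}
Consider $a^{\mu\nu}(y,w,\partial w)\partial_\mu\partial_\nu w=F(y,w,\partial w)$ on $\R^{1+3}$, with $F(y,0,0)=0$. Suppose that, for some $c>0$ and for $|w|+|\partial w|\le2c$, the functions $a^{\mu\nu}=a^{\nu\mu}$ and $F$ are smooth and bounded together with each of their derivatives, $a^{00}\le-c$, and $(a^{ij})\ge cI$. Take $C_0^\infty$ data with $|w|+|\partial w|\le c$.
\begin{enumerate}
\item[(a)] There is a unique smooth local solution. It is supported in the domain of influence, for $a(y,0,0)$, of the support of the data. It continues past any finite time up to which $|w|+|\partial w|\le c$ and $\partial^2w$ is bounded.
\item[(b)] Given $T>0$, if the data have sufficiently small norm $\epsilon$ in $H^5\times H^4$, then the solution exists for time $T$ and satisfies $\sum_{|\alpha|\le5}\|\partial^\alpha w\|_{L^2}\lesssim\epsilon$ there. The constants depend only on $T$, $c$ and the bounds on $a$ and $F$.
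\end{enumerate}
\end{thm}

\section{The commuted equation}\label{sec:comm}

\subsection{The source terms}
For a solution $\phi$ of \eqref{eq:poly}, set $F_\alpha=G^{\mu\nu}\partial_\mu\partial_\nu Z^\alpha\phi$ and $P_j=|\phi|_j+|\partial\phi|_j$.

\begin{lem}\label{lem:comm}
If $\phi$ is a smooth solution supported in $K$ and $|\alpha|\le4$, then
\begin{equation}\label{eq:F}
|F_\alpha|\lesssim\ind_S\sum_{i,j,k}t^{k/2-2}|\phi|_i|\phi|_j+|\partial\phi|_2^2\,|\partial\phi|_4+\ind_S\bigl(t^2P_2^4+tP_2^3P_4\bigr),
\end{equation}
where the sum is over $i\le j\le5$ and $k\le4$ with $i+j+k\le6$.
\end{lem}

\begin{proof}
Let $N=N_2+N_3+N_4$. Commuting $Z^\alpha$ through $\Box\phi=-N$ gives
\begin{equation}\label{eq:commuted}
F_\alpha=\bigl[(G^{\mu\nu}-m^{\mu\nu})\partial_\mu\partial_\nu Z^\alpha\phi-Z^\alpha N\bigr]+\sum_{|\beta|<|\alpha|}c_{\alpha\beta}Z^\beta N
\end{equation}
with constants $c_{\alpha\beta}$. Expand by the Leibniz rule. A single factor $\phi$ can carry six derivatives only in the bracket, when $|\alpha|=4$ and all of $Z^\alpha$ acts on a twice differentiated factor. By \eqref{eq:G} and \eqref{eq:N}, such terms cancel up to commutators. We treat each degree in turn.

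\emph{Quadratic terms.} By Lemma~\ref{lem:S}(iv), $N_2$ is a sum of terms
\[
t^{-2}c(u)\,Z^\beta\phi\,Z^{\beta'}\phi,\qquad|\beta|+|\beta'|\le2,\quad\operatorname{supp}c\subset\operatorname{supp}f .
\]
Apply at most four vector fields, $k$ of which fall on $t^{-2}c(u)$. By Lemma~\ref{lem:S}(iii), the result is $O(\ind_S\,t^{k/2-2}|\phi|_i|\phi|_j)$ with $i\le j$ and $i+j+k\le6$. The terms with $j=6$ combine with $2f\phi\,\ell^2Z^\alpha\phi$ to give
\[
2f\phi\,t^{-2}\sum_{|\beta|\le2}p_{2,\beta}(u)\,[Z^\beta,Z^\alpha]\phi=O\bigl(\ind_S\,t^{-2}|\phi|_0|\phi|_5\bigr).
\]

\emph{Cubic terms.} We have $|[\partial_\mu\partial_\nu,Z^\alpha]\phi|\lesssim|\partial^2\phi|_3\lesssim|\partial\phi|_4$. So after the cancellation each term is bounded by $|\partial\phi|_{j_1}|\partial\phi|_{j_2}|\partial\phi|_{j_3}$, with all $j_n\le4$ and $\sum j_n\le5$. At most one $j_n$ exceeds $2$.

\emph{Quartic terms.} Let $k\le4$ fields fall on $f$ or $f'$. By the same commutator bound and Lemma~\ref{lem:S}(iii), each term is bounded by $\ind_S\,t^{k/2}P_{j_1}P_{j_2}P_{j_3}P_{j_4}$, with all $j_n\le4$ and $k+\sum j_n\le5$. Either all $j_n\le2$, or exactly one exceeds $2$ and then $k\le2$.
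\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
Let $\Upsilon''\in C_0^\infty(\R)$ and $t_*\ge2$. There are $\epsilon_0,C>0$ with the following property. Let $t_0\in[2,t_*]$, let $\phi_0,\phi_1$ be smooth and supported in $\{r\le t_0-1\}$, and suppose that
\[
\epsilon:=\|\phi_0\|_{H^5}+\|\phi_1\|_{H^4}\le\epsilon_0 .
\]
Then \eqref{eq:EL} has a smooth solution on $\{t\ge t_0\}$ with $(\phi,\partial_t\phi)=(\phi_0,\phi_1)$ at $t=t_0$. It is supported in $K$, where it satisfies
\begin{equation}\label{eq:main}
\bigl\||\partial\phi|_4\bigr\|_{L^2}\le C\epsilon,\qquad
|\partial\phi|_2\le\frac{C\epsilon}{t\,(t-r)^{1/2}},\qquad
|\phi|_2\le\frac{C\epsilon\,(t-r)^{1/2}}{t}.
\end{equation}
\end{thm}

\begin{rmk}[The estimates of Abbrescia and Wong]
The case $t_0=2$ contains \cite[Theorem 5.8]{AW}. Indeed, let $\tau=\sqrt{t^2-r^2}$. On $K$ we have $1\le\tau\le t$ and $\tau^2\le2t(t-r)$, so \eqref{eq:main} and \eqref{eq:triv} give
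\begin{equation}\label{eq:AW}
|\phi|_2\lesssim\epsilon\,t^{-1/2},\qquad|\partial\phi|_2+t^{-1}|\phi|_3\lesssim\epsilon\,\tau^{-1}t^{-1/2}.
\end{equation}
The operators in that theorem are built from $T=\partial_t$ and the $L^i$, with coefficients polynomial in the bounded functions $y^i/t$ and $1/t$. In the notation used there, the first bound in \eqref{eq:AW} controls
\[
\phi,\quad L^1\phi,\quad\mathcal B_0^{1,0}\phi,\quad\mathcal B_0^{1,0}L^1\phi,\quad T\mathcal B_0^{1,0}\phi,\quad TT\phi,\quad\mathcal B_0^{2,0}\phi,
\]
each of which involves at most two vector fields. The second controls $T\phi$, $TL^1\phi$ and $\mathcal B_1^{3,1}\phi$, since every term of $\mathcal B_1^{3,1}$ has at most three fields and contains a $T$ or a factor $1/t$. So all the estimates of that theorem hold, without their losses $\tau^\gamma$ and $\tau^{1+\gamma}$.
\end{rmk}

\section{The energy and the bootstrap assumption}\label{sec:energy}

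Let $\phi$ be a smooth solution of \eqref{eq:poly} on $t_0\le t<T$, supported in $K$. We use one energy and make one bootstrap assumption:
\begin{equation}\label{eq:BA}
E(t):=\bigl\||\partial\phi|_4\bigr\|_{L^2}\le\delta\qquad\text{for }t_0\le t<T. \tag{BA}
\end{equation}
Here $\delta\in(0,1]$ is a small constant depending only on $f$. Implicit constants do not depend on $\delta$ or $T$.

\subsection{First consequences}
Apply Theorem~\ref{thm:KS} to $Z^\alpha\partial\phi$ with $|\alpha|\le2$. Then integrate $\partial_rZ^\alpha\phi$ inward from $r=t-1$, where $Z^\alpha\phi$ vanishes. This gives, on $K$,
\begin{equation}\label{eq:decay}
|\partial\phi|_2\lesssim E\,t^{-1}(t-r)^{-1/2},\qquad|\phi|_2\lesssim E\,t^{-1}(t-r)^{1/2}.
\end{equation}

\begin{lem}\label{lem:onS}
We have
\begin{gather*}
\|P_2\|_{L^\infty(S_t)}\lesssim t^{-1}E,\qquad\|P_2\|_{L^2(S_t)}\lesssim t^{-1/2}E,\qquad\|P_4\|_{L^2(S_t)}\lesssim E,\\
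\bigl\||\phi|_3\bigr\|_{L^\infty(S_t)}\lesssim E,\qquad\bigl\||\phi|_5\bigr\|_{L^2(S_t)}\lesssim tE .
\end{gather*}
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{eq:decay} and Lemma~\ref{lem:S}(i). The third is Lemma~\ref{lem:S}(ii) applied to $Z^\alpha\phi$ with $|\alpha|\le4$. The last two follow from the first and third, because $|\phi|_{k+1}\lesssim tP_k$ by \eqref{eq:triv}.
\end{proof}

\subsection{The energy inequality}
The gradient of the coefficient $f\phi$ in \eqref{eq:G} is only $O(t^{-1})$, which is not integrable. In the energy identity its harmful part multiplies $(\ell w)^2$, so a weight decreasing in $u$ can absorb it.

\begin{prop}\label{prop:energy}
Assume \eqref{eq:BA} with $\delta$ small. For each smooth $w$ supported in $K$ there is a function $e[w](t)\approx\|\partial w\|_{L^2}^2$ such that
\[
\frac{\D}{\D t}e[w]\le C\,\|G^{\mu\nu}\partial_\mu\partial_\nu w\|_{L^2}\|\partial w\|_{L^2}+Ct^{-2}\|\partial w\|_{L^2}^2 .
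\]
\end{prop}

\begin{proof}
Put $F=G^{\mu\nu}\partial_\mu\partial_\nu w$ and
\[
J^\mu=-G^{\mu\nu}\partial_\nu w\,\partial_tw+\tfrac12\delta^\mu_0\,G(\D w,\D w).
\]
By \eqref{eq:decay}, Lemma~\ref{lem:onS} and Lemma~\ref{lem:S}(iv),
\begin{equation}\label{eq:coef}
|f\phi|+|\partial(f\phi)|\lesssim\delta,\qquad|H|+|\partial H|+|f\,\ell\phi|\lesssim\delta t^{-2}.
\end{equation}
In particular $J^0=\frac12\bigl(-G^{00}(\partial_tw)^2+G^{ij}\partial_iw\,\partial_jw\bigr)\approx|\partial w|^2$. Since $\partial_\mu(f\phi\,\ell^\mu\ell^\nu)=f(\ell\phi)\ell^\nu$, we also get
\begin{align*}
\partial_\mu J^\mu&=-F\partial_tw-(\partial_\mu G^{\mu\nu})\partial_\nu w\,\partial_tw+\tfrac12(\partial_tG)(\D w,\D w)\\
&=-F\partial_tw+\partial_t(f\phi)\,(\ell w)^2+O(t^{-2}|\partial w|^2).
\end{align*}
Next, $h(\D u,\D w)=-\ell w$ and $\sqrt2\,\partial_t=\partial_u+\ell$, while
\[
h(\D w,\D w)=-2\,\partial_uw\,\ell w+|\partial_{\hat y}w|^2+2f\phi(\ell w)^2 .
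\]
Therefore
\[
\sqrt2\,J^\mu\partial_\mu u=(1+f\phi)(\ell w)^2+\tfrac12|\partial_{\hat y}w|^2+O(t^{-2}|\partial w|^2).
\]
Take the weight $\omega=1+1/u$, which lies between $1$ and $3$ on $K$. Combining the two identities and discarding $|\partial_{\hat y}w|^2$, we obtain
\[
\partial_\mu(\omega J^\mu)\le\Bigl[\omega\,\partial_t(f\phi)-\frac{1+f\phi}{\sqrt2\,u^2}\Bigr](\ell w)^2+3|F||\partial w|+Ct^{-2}|\partial w|^2 .
\]
On $K\setminus S$ the bracket is negative, because $f$ vanishes there. On $S$ it is at most $C\delta-1/(\sqrt2\,b^2)$ by \eqref{eq:coef}, which is negative for small $\delta$. Integration over $\R^3$ proves the claim with $e[w]=\int\omega J^0$.
\end{proof}

\section{Controlling the source terms}\label{sec:inhom}

\begin{prop}\label{prop:source}
Under \eqref{eq:BA}, $\|F_\alpha\|_{L^2}\lesssim t^{-3/2}E^2$ for $|\alpha|\le4$.
\end{prop}

\begin{proof}
We estimate the right side of \eqref{eq:F}. In a quadratic term, put $|\phi|_i$ in $L^\infty(S_t)$ and $|\phi|_j$ in $L^2(S_t)$. The constraints $i\le j\le5$, $k\le4$ and $i+j+k\le6$ leave four cases. Lemma~\ref{lem:onS} gives the following bounds, in which we omit the factors of $E$.
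\[
\begin{array}{lccccc}
\toprule
\text{case}&k\le&t^{k/2-2}&|\phi|_i\text{ in }L^\infty&|\phi|_j\text{ in }L^2&\text{product}\\
\midrule
i\le j\le2&4&1&t^{-1}&t^{-1/2}&t^{-3/2}\\
i\le2,\ j\in\{3,4\}&3&t^{-1/2}&t^{-1}&1&t^{-3/2}\\
i\le1,\ j=5&1&t^{-3/2}&t^{-1}&t&t^{-3/2}\\
i=j=3&0&t^{-2}&1&1&t^{-2}\\
\bottomrule
\end{array}
\]
The cubic term has $L^2$ norm $O(t^{-2}E^3)$ by \eqref{eq:decay}. For the quartic terms, Lemma~\ref{lem:onS} gives
\[
\|t^2P_2^4+tP_2^3P_4\|_{L^2(S_t)}\lesssim\bigl(t^2\,t^{-3}\,t^{-1/2}+t\,t^{-3}\bigr)E^4\lesssim t^{-3/2}E^4 .
\]
Since $E\le1$, this completes the proof.
\end{proof}

\section{Closing the argument}\label{sec:close}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem~\ref{thm:local}, equation \eqref{eq:poly} has a local solution supported in $K$, with $E(t_0)\lesssim_{t_*}\epsilon$. Let $e=\sum_{|\alpha|\le4}e[Z^\alpha\phi]$. As long as \eqref{eq:BA} holds we have $e\approx E^2$, and Propositions~\ref{prop:energy} and~\ref{prop:source} give
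\[
\frac{\D e}{\D t}\le Ct^{-3/2}e .
\]
By Gr\"onwall's inequality $E(t)\le C_1\epsilon$, with $C_1$ independent of $T$. Choose $\epsilon_0$ so that $C_1\epsilon_0\le\delta/2$. By continuity, \eqref{eq:BA} and the bound $E\le C_1\epsilon$ then hold throughout the interval of existence.

By \eqref{eq:decay}, the functions $\phi$, $\partial\phi$ and $\partial^2\phi$ stay uniformly small. So $D>0$, and the solution is global by Theorem~\ref{thm:local}(a). The pointwise bounds in \eqref{eq:main} are \eqref{eq:decay}.\qed

\subsection{Return to the original variables}
Regard $\psi=\Phi-\Upsilon(u)$ as a function of $y$ through \eqref{eq:coords}. The graph of $\Phi$ is the hypersurface \eqref{eq:graph} precisely when
\begin{equation}\label{eq:gauge}
\psi\bigl(y+\Upsilon'(u)\phi(y)\ell\bigr)=\phi(y),\quad\text{or equivalently}\quad\phi\bigl(y-\Upsilon'(u)\psi(y)\ell\bigr)=\psi(y).
\end{equation}
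In that case \eqref{eq:membrane} and \eqref{eq:EL} are equivalent, since both say that this hypersurface has zero mean curvature. The next lemma solves \eqref{eq:gauge} in either direction.

\begin{lem}\label{lem:gauge}
Let $\Upsilon'\in C_0^\infty(\R)$. Let $w$ be smooth on a slab $\{t\in I\}$, with $\sup\sum_{|\alpha|\le3}|\partial^\alpha w|$ sufficiently small, and put $\Theta(y)=y\pm\Upsilon'(u)w(y)\ell$. Then $\tilde w=w\circ\Theta^{-1}$ is defined and smooth on the slab obtained by shortening $I$ by $1$ at each finite end. It vanishes wherever $w$ does, and
\[
\sum_{|\alpha|\le k}|\partial^\alpha\tilde w|\circ\Theta\lesssim\sum_{|\alpha|\le k}|\partial^\alpha w|\qquad\text{for }k\le5 .
\]
\end{lem}

\begin{proof}
The map $\Theta$ is $C^1$-close to the identity and moves each line parallel to $\ell$ monotonically along itself. So it is a diffeomorphism onto a set containing the shorter slab. It fixes the zeros of $w$.

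Let $W_k$ be the right side of the inequality, and argue by induction on $k$; the case $k=0$ is clear. Differentiate $\tilde w\circ\Theta=w$ a total of $k$ times and invert $\partial\Theta$. This bounds $|\partial^k\tilde w|\circ\Theta$ by $|\partial^kw|$ plus terms
\[
\bigl(|\partial^j\tilde w|\circ\Theta\bigr)\,|\partial^{k_1}\Theta|\cdots|\partial^{k_j}\Theta|,\qquad1\le j<k,\quad k_n\ge1,\quad\textstyle\sum k_n=k .
\]
The first factor is $O(W_j)$ by induction. Also $|\partial\Theta|\lesssim1$, and $|\partial^n\Theta|\lesssim W_n$ for $n\ge2$. Since $k\le5$, at most one of $j,k_1,\dots,k_j$ exceeds $3$. As $W_3\lesssim1$, each term is $O(W_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The reflection $(x^0,x^1)\mapsto(-x^0,-x^1)$ replaces $\Upsilon(u)$ by $\Upsilon(-u)$, so it suffices to treat the future. Let $\kappa=\frac12\int_\R(\Upsilon')^2$. The change of coordinates \eqref{eq:coords} and its inverse have bounded derivatives of every positive order, and $|y-x|\le\kappa$. Suppose that $\Omega\subset B(0,R)$. Translate $x^0$ so that the data are posed at $x^0=s_0:=R+2\kappa+1$. This translates the profile, leaves $\kappa$ unchanged, and places the support of the data in $K$. Put $t_1=s_0+\kappa+2$.

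We first solve for a finite time. At $\psi=0$ the principal symbol of the equation for $\psi$ is $m^{-1}$. The functions $(x^0,y^1,y^2,y^3)$ are global coordinates, because $\partial_tx^0=1+(\Upsilon')^2/4$. They satisfy
\[
m^{-1}(\D x^0,\D x^0)=-1-\tfrac12(\Upsilon')^2,\qquad m^{-1}(\D y^i,\D y^j)=\delta^{ij}.
\]
So Theorem~\ref{thm:local} applies in these coordinates. For small $\epsilon$ it gives a solution $\psi$ on $s_0\le x^0\le t_1+3+\kappa$, supported in $K$. This region contains the slab $t_1-2\le t\le t_1+3$. The derivatives of $\psi$ of order at most $5$ are $O(\epsilon)$ in $L^2$ on each level set of $x^0$, and hence in space-time $L^2$. Those of order at most $3$ are $O(\epsilon)$ pointwise, by Sobolev's inequality.

Next we change gauge. Lemma~\ref{lem:gauge} with the minus sign gives a solution $\phi$ of \eqref{eq:EL} on $t_1-1\le t\le t_1+2$. It is supported in $K$, and its $C^3$ and space-time $H^5$ norms are $O(\epsilon)$. By Fubini's theorem there is $t_0\in[t_1,t_1+1]$ with
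\[
\|\phi(t_0)\|_{H^5}+\|\partial_t\phi(t_0)\|_{H^4}\lesssim\epsilon .
\]
By Theorem~\ref{thm:main} with $t_*=t_1+1$, and by uniqueness, $\phi$ extends to all $t\ge t_1-1$ with $\sum_{|\alpha|\le3}|\partial^\alpha\phi|\lesssim\epsilon t^{-1/2}$.

Finally, Lemma~\ref{lem:gauge} with the plus sign turns $\phi$ into a solution of the equation for $\psi$ on $\{t\ge t_1\}$, obeying the same bound. It agrees with the local solution on $t_1\le t\le t_1+1$, so the two join to form a solution on $\{x^0\ge s_0\}$. Since $|t-x^0|\le\kappa$, the stated decay follows.
\end{proof}

We end with two comments on the scope of the method.

\begin{rmk}[Higher dimensions]
The extension to $d\ge4$ spatial dimensions indicated in \cite[Remark 1.4]{AW} needs only a change of exponents. Put $s=\lfloor d/2\rfloor+1$ and $\lambda=(d-1)/2$. Take data small in $H^{2s+1}\times H^{2s}$, which is the regularity stated there, and replace the orders $2,3,4,5,6$ above by $s,s+1,2s,2s+1,2s+2$. The Klainerman--Sobolev inequality now gives $t^{-\lambda}$ in place of $t^{-1}$, and $S_t$ has volume $O(t^\lambda)$. The four rows of the table yield the powers
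\[
s-2-\tfrac32\lambda,\qquad\tfrac12(s-3)-\lambda,\qquad-\tfrac12-\lambda,\qquad-1-\lambda
\]
of $t$. The cubic and quartic terms yield $-2\lambda$, $s-\frac72\lambda$ and $\frac12s-3\lambda$. Since $s\le\lambda+\frac32$ and $\lambda\ge\frac32$, all seven are at most $-\frac54$, and the energy is again bounded.
\end{rmk}

\begin{rmk}[Higher energies]
In three dimensions, five vector fields falling on $f$ would give the bound $t^{-1}$ in the first row of the table, which is not integrable. We make no claim that energies with more than four weighted vector fields stay bounded. The theorems do not require them.
\end{rmk}

\end{document}
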